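\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
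\newcommand{\sW}{\mathsf{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Self-trapping and Failure of Landau Damping for the Coulomb Hartree--Fock Equation in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hartree--Fock equation for the electron gas in $\RR^3$ near its homogeneous Fermi--Dirac equilibria, with the unscreened Coulomb potential in both the direct and the exchange term. We prove that the scattering theory known for short-range interactions fails at every positive temperature, chemical potential and coupling. There is an open set of perturbations, containing smooth ones of arbitrarily small trace norm, whose exchange energy is bounded from below for all times. At low temperature such perturbations can be taken small in any prescribed norm. When the equilibrium is energetically stable, for instance at weak coupling or high temperature, we construct arbitrarily small, orbitally stable, spatially inhomogeneous steady states. It follows that the density and the electric field do not decay for an open set of small data. These states are {\em polarons} with a Choquard--Pekar profile. They exist because the gas screens the direct self-interaction of an electron but not its exchange self-interaction.
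\end{abstract}

\tableofcontents

\section{Introduction}

The Hartree--Fock equation is the basic mean field model for an electron gas that accounts for the antisymmetry of the wave function. This paper is about its long time behavior near homogeneous states for the physical Coulomb interaction. The equation reads
\begin{equation}\label{HF}
i\partial_t\Gamma=\big[-\Delta+\alpha|x|^{-1}*(\rho_\Gamma-n)-\alpha X_\Gamma,\ \Gamma\big],\qquad \Gamma|_{t=0}=\Gamma_0 .
\end{equation}
Here $0\le\Gamma\le1$ is an operator on $L^2(\RR^3)$, $\alpha>0$ is the coupling constant, and $n$ is the density of a neutralizing background. The space density and the exchange operator are
\[
\rho_\Gamma(x)=\Gamma(x,x),\qquad X_\Gamma(x,y)=\frac{\Gamma(x,y)}{|x-y|}.
\]

The question of whether a homogeneous gas returns to equilibrium after a small local perturbation was raised by Lewin and Sabin \cite{LS1,LS2}. For the Hartree equation, where the exchange term is dropped, and for short-range potentials, the answer is positive \cite{LS2,CHP,CdS,Hadama}: small perturbations scatter and their density decays. A small short-range exchange term was included by Collot, Danesi, de Suzzoni and Mal\'ez\'e \cite{CDSM} in dimensions $d\ge4$. Nguyen and You \cite{NY} then proved nonlinear Landau damping and scattering in dimensions $d\ge3$, for a short-range direct potential and a small exchange potential with a smooth Fourier transform. The data in \cite{NY} are small in weighted norms. The other works just cited use translation-invariant norms.

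These theorems exclude the Coulomb potential. Its long range produces plasma oscillations, which were analyzed for the linearized Hartree equation in \cite{NYplasmon,BGLN}, and for the linearized Hartree--Fock equation with a small Coulomb exchange term in \cite{Dan}. Near the vacuum, Kawamoto, Lee, Yang and You \cite{KLYY} proved that small localized solutions of the Coulomb Hartree--Fock equation disperse at the free rate and undergo modified scattering. We know of no result on the nonlinear asymptotic behavior of \eqref{HF} at positive density.

One might expect that small solutions of \eqref{HF} still disperse, up to oscillations and phase corrections. We show that this is false, however small $\alpha$ is. The exchange term traps arbitrarily small perturbations forever.

\subsection{Equilibria and perturbations}

Fix a temperature $T>0$ and a chemical potential $\mu\in\RR$. Let $f(e)=(1+e^{e/T})^{-1}$ and $p=-i\nabla$. We consider the thermal equilibria $\gamma=g(p)$, with $n=\rho_\gamma$, under the following assumption.

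\begin{itemize}
\item[{\bf (H)}] The function $g\in L^1(\RR^3)$ is radial and nonincreasing, and
\[
g=f(h),\qquad h(p)=|p|^2-\alpha\Sigma(p)-\mu,\qquad \Sigma=\frac1{2\pi^2}|\cdot|^{-2}*g .
\]
\end{itemize}
Such equilibria exist for all values of the parameters; see \cite{GL} or Lemma \ref{lem-eq}. We set $\lambda_0=g(0)=\|\gamma\|_\op$. For the second of our two theorems we add a stability condition. Let $K_T(e)=e/\tanh(e/2T)$ and $K(p)=K_T(h(p))$.

\begin{itemize}
\item[{\bf (S)}] The operator $K(p)-\dfrac{\alpha}{2|x|}$ on $L^2(\RR^3)$ is bounded from below by a positive constant.
\end{itemize}
This holds if $\alpha$ is small or $T$ is large (Lemma \ref{lem-eq}). It is the criterion of Gontier, Hainzl and Lewin \cite{GHL}, who verify it for the spin-$\frac12$ gas at high density down to exponentially small temperatures.

Writing $\Gamma=\gamma+Q$, equation \eqref{HF} becomes
\begin{equation}\label{eqQ}
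i\partial_tQ=[h,Q]+[V_Q,\gamma+Q],\qquad V_Q=\alpha(\phi_Q-X_Q),\qquad \phi_Q=|x|^{-1}*\rho_Q .
\end{equation}
The direct and exchange energies are
\[
D(\nu)=\iint\frac{\overline{\nu(x)}\nu(y)}{|x-y|}\,dx\,dy,\qquad \Ex(Q)=\iint\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy ,
\]
so that $\|\nabla\phi_Q\|_{L^2}^2=4\pi D(\rho_Q)$. Let $\|Q\|_r$ be the $H^r(\RR^6)$ norm of the kernel of $Q$; thus $\|\cdot\|_0$ is the Hilbert--Schmidt norm. Let $\cH^r$ be the space of self-adjoint operators with $\|Q\|_r<\infty$, and for $r=2,3$ let $\cX^r=\{Q\in\cH^r:D(\rho_Q)<\infty\}$. The energy norm is $\tn{Q}^2=\|Q\|_1^2+D(\rho_Q)$.

Next, let $S(x)=x\log x+(1-x)\log(1-x)$ and
\begin{equation}\label{defs}
\begin{aligned}
s(x,y)&=S(x)-S(y)-S'(y)(x-y)=(x-y)^2\sigma(x,y),\\
\sigma(x,y)&=\int_0^1(1-\tau)S''(y+\tau(x-y))\,d\tau .
\end{aligned}
\end{equation}
Left and right multiplication, $\sL_\Gamma$ and $\sR_{\Gamma'}$, are commuting self-adjoint operators on the Hilbert--Schmidt class. For $0\le\Gamma,\Gamma'\le1$ with $\Gamma-\Gamma'\in\cH^0$, we define the relative entropy by
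\begin{equation}\label{defS}
\cS(\Gamma|\Gamma')=\big\la\Gamma-\Gamma',\ \sigma(\sL_\Gamma,\sR_{\Gamma'})(\Gamma-\Gamma')\big\ra\in[0,\infty].
\end{equation}
For matrices this is the usual $\tr(S(\Gamma)-S(\Gamma')-S'(\Gamma')(\Gamma-\Gamma'))$; compare \cite{HLS,LS1}. The set of admissible perturbations is
\[
\cA=\{Q\in\cX^3:\ 0\le\gamma+Q\le1,\ \cS(\gamma+Q|\gamma)<\infty\},
\]
with the distance $d(Q,Q')=\tn{Q-Q'}+|\cS(\gamma+Q|\gamma)-\cS(\gamma+Q'|\gamma)|$. Every $Q_0\in\cA$ generates a unique global solution of \eqref{eqQ} (Proposition \ref{prop-Cauchy}). The flow conserves the two functionals
\begin{equation}\label{defF}
\begin{aligned}
\cF(Q)&=T\cS(\gamma+Q|\gamma)+\frac\alpha2D(\rho_Q)-\frac\alpha2\Ex(Q),\\
\cE(Q)&=\cF(Q)-T\,s\big(\|\gamma+Q\|_\op,\lambda_0\big).
\end{aligned}
\end{equation}
The first is the relative free energy. Both are continuous with respect to $d$.

\subsection{Main results}

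Our first theorem needs no restriction on the parameters.

\begin{theorem}\label{thm-1}
Let $\alpha>0$, $T>0$, $\mu\in\RR$, and assume {\bf (H)}. The set $\cO=\{Q\in\cA:\cE(Q)<0\}$ is open and invariant under \eqref{eqQ}. For every $Q_0\in\cO$, the solution satisfies
\begin{equation}\label{trap}
\Ex(Q(t))\ge\frac2\alpha|\cE(Q_0)|>0\qquad\text{for all }t\in\RR,
\end{equation}
and there is no $Q_\infty\in\cH^0$ with $\|Q(t)-e^{-ith}Q_\infty e^{ith}\|_0\to0$ as $t\to\infty$. Moreover:
\begin{itemize}
\item[(i)] For every small $b>0$, the set $\cO$ contains an operator $Q^b$ with a Schwartz kernel such that $\rho_{Q^b}\equiv0$, $Q^b=\Pi Q^b\Pi$ with $\Pi=\mathbf 1_{|p|\le3}$, and
\[
\tr|Q^b|+d(Q^b,0)\lesssim b,\qquad \|\la x\ra^\theta Q^b\la x\ra^\theta\|_0\lesssim_\theta b^{1-2\theta}\quad(\theta\ge0).
\]
\item[(ii)] If $\mu>0$, there is $T_0=T_0(\alpha,\mu)>0$ with the following property. For $T<T_0$ there is a self-adjoint $Q_*$, whose kernel in momentum space belongs to $C_c^\infty(\RR^6)$, such that $\epsilon Q_*\in\cO$ for all small $\epsilon>0$.
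\end{itemize}
\end{theorem}

Under {\bf (S)} the equilibrium is Lyapunov stable, since $\cF(Q)\gtrsim\tn Q^2$; see \eqref{coercive}. In this case we identify what prevents its asymptotic stability. Let $c_*=\Delta h(0)/6$, and let $\psi$ be the positive radial minimizer \cite{Lieb} of the Choquard--Pekar problem
\begin{equation}\label{Pekar}
e_P=\inf_{\|v\|_{L^2}=1}\cP(v)<0,\qquad \cP(v)=c_*\|\nabla v\|_{L^2}^2-\frac\alpha2D(|v|^2).
\end{equation}

\begin{theorem}\label{thm-2}
Assume {\bf (H)} and {\bf (S)}. For every small $b>0$ there is a nonempty translation-invariant set $\cM_b\subset\cA$ of steady solutions of \eqref{eqQ} with the following properties.
\begin{itemize}
\item[(a)] Each $Q_b\in\cM_b$ satisfies
\[
\gamma+Q_b=f(h+V_{Q_b})+b|u_b\ra\la u_b|,
\]
where $u_b$ is a normalized eigenfunction of $h+V_{Q_b}$ with an eigenvalue below $h(0)$. In addition,
\[
\|Q_b\|_3+d(Q_b,0)\lesssim b,\qquad \big\|Q_b-b|u_b\ra\la u_b|\big\|_2\lesssim b^2,\qquad \|\nabla\phi_{Q_b}\|_{L^2}\gtrsim b^{7/2}.
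\]
Up to translations and phases, $b^{-3/2}u_b(\cdot/b)\to\psi$ in $H^1$ as $b\to0$, uniformly on $\cM_b$.
\item[(b)] For every $\epsilon>0$ there is $\delta>0$ such that $Q_0\in\cA$ and $d(Q_0,\cM_b)<\delta$ imply
\[
\sup_{t\in\RR}\ \inf_{Q_b\in\cM_b}\tn{Q(t)-Q_b}\le\epsilon .
\]
\item[(c)] For every $Q_0$ in an open neighborhood of $\cM_b$ in $\cA$ and every $1\le q\le\infty$,
\[
\inf_{t\in\RR}\|\rho_{Q(t)}\|_{L^q}>0,\qquad \inf_{t\in\RR}\|\nabla\phi_{Q(t)}\|_{L^q}>0 .
\]
\end{itemize}
\end{theorem}

Both conclusions of \cite{NY}, scattering and decay of the density, therefore fail for the Coulomb equation on open sets of small data. The obstruction is not a long-range phase. By \eqref{trap} the exchange energy does not decay, whereas it tends to zero for the dispersing solutions of \cite{KLYY}. To our knowledge, Theorem \ref{thm-2} also gives the first nonlinearly stable inhomogeneous equilibria of \eqref{HF}. It may be compared with the small BGK waves of Lin and Zeng \cite{LZ}, which rule out Landau damping for the Vlasov--Poisson system in low Sobolev norms. The present states are localized in all three directions and are orbitally stable.

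Let us be precise about the norms. The data in Theorem \ref{thm-1}(i) are small in every Schatten--Sobolev norm, and with spatial weights of order $\theta<1/2$. The data in Theorem \ref{thm-1}(ii) are small in any given norm on Schwartz kernels, including that of \cite{NY}. The data in Theorem \ref{thm-1}(i) and Theorem \ref{thm-2} live on the length scale $b^{-1}$ and are not small in strongly weighted norms. We do not decide whether, under {\bf (S)}, data that are small in strongly weighted norms are damped. Nor do we claim that $\cM_b$ is a single orbit of translations.

\subsection{Difficulties and main ideas}

Add to the gas a fraction $b$ of an electron, in a state $u$ of width $L\gg1$ and of momentum close to zero. Its direct and exchange self-energies, $\pm\frac\alpha2b^2D(|u|^2)$, cancel each other, so in the vacuum it spreads freely. The gas, however, can neutralize the charge $b|u|^2$ at a free energy cost of order $b^2L^{-3}$. This removes the direct term and leaves the exchange term. What remains is of the form $c_1bL^{-2}-c_2b^2L^{-1}$, which is negative for $L$ a large multiple of $b^{-1}$, however small $b$ is. For an integrable exchange potential the second term would be of order $b^2L^{-3}$, and there would be no gain.

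A related mechanism binds an electron to the Dirac sea in the work of Sok \cite{Sok}, and to an insulating crystal in the work of Lewin and Rougerie \cite{LR}. These are ground states at zero temperature in media with a spectral gap, where screening is partial and the charge is quantized. Here there is no gap, the screening is total, and the amplitude is arbitrarily small.

The first difficulty is that the free energy does not detect the polaron. Under {\bf (S)}, its only minimizer is $Q=0$. We use a second conserved quantity. The added electron creates an eigenvalue of $\Gamma$ above $\lambda_0$, and the flow is isospectral. An exact identity (Lemma \ref{lem-split}) shows that subtracting the entropy of this eigenvalue from $\cF$, as in \eqref{defF}, leaves the energy of a particle coupled to the gas. Theorem \ref{thm-1}(i) follows from this identity and a trial state. Part (ii) is a dynamical consequence of Overhauser's energetic instability \cite{Ov}, for which we include a short proof at positive temperature.

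The second difficulty is compactness. We follow the variational approach to orbital stability of Cazenave and Lions \cite{CL}, but the exchange energy is concave and the perturbations need not be of trace class. We therefore construct the screening cloud of a given $u$ first, by inverting the static response of the gas with the exchange term included. We then expand the energy exactly around this cloud. The same inversion shows that the screened field does not vanish. Screening at positive temperature without exchange was proved in \cite{HLS}, and the use of the relative free energy for the dynamics goes back to \cite{LS1}.

\subsection{Notation}

The Fourier transform is unitary and $c_0=(2\pi)^{-3/2}$. For functions, $\|u\|$ is the $L^2$ norm and $P_u=|u\ra\la u|$, whether or not $u$ is normalized. For operators, $\la A,B\ra=\tr A^*B$. For self-adjoint or anti-self-adjoint $Q$ we use $\|Q\|_r\approx\|\la p\ra^rQ\|_0$. We write $F^{[1]}(x,y)=(F(x)-F(y))/(x-y)$, with the value $F'(x)$ at $x=y$. Implicit constants may depend on $\alpha,T,\mu,g$, but never on $b$.

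\section{Preliminaries}

\subsection{Fourier transform}

Let $\widehat A(p,q)$ be the kernel of an operator $A$ in momentum space, and let $A_k(q)=\widehat A(q+k,q)$ be its fibers. Then
\begin{equation}\label{fibers}
\widehat{\rho_A}(k)=c_0\int A_k(q)\,dq,\qquad (X_A)_k=\sW A_k,\qquad \sW F=\frac1{2\pi^2}|\cdot|^{-2}*F .
\end{equation}
The operator $\sW$ is the momentum representation of $|x|^{-1}$. Multiplication by $\phi(x)$ has the constant fibers $c_0\widehat\phi(k)$. We denote by $D(\cdot,\cdot)$ the sesquilinear form associated with $D$, and we set
\[
\cB(Q,R)=D(\rho_Q,\rho_R)-\la X_Q,R\ra,\qquad \cB(Q)=\cB(Q,Q)=D(\rho_Q)-\Ex(Q).
\]
The cancellation of the self-interaction reads
\begin{equation}\label{self}
\cB(P_u)=0,\qquad V_{P_u}u=0\qquad (u\in H^1).
\end{equation}

\subsection{Elementary lemmas}

\begin{lemma}\label{lem-eq}
For all $\alpha,T>0$ and $\mu\in\RR$ there is an equilibrium satisfying {\bf (H)}. For any such equilibrium, $g$ is a Schwartz function, all derivatives of $\Sigma$ are bounded, and $\|\Sigma\|_{L^\infty}\le C(\sqrt{T+|\mu|}+\alpha)$ with a universal constant $C$. The radial function $\omega=h-h(0)$ satisfies
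\[
p\cdot\nabla\omega\ge2|p|^2,\qquad |p|^2\le\omega(p)\lesssim|p|^2,\qquad \omega(p)=c_*|p|^2+O(|p|^4).
\]
Condition {\bf (S)} holds for small $\alpha$ if $T,\mu$ are fixed, and for large $T$ if $\alpha,\mu$ are fixed. It implies that, for some $\theta_0>0$,
\begin{equation}\label{Sform}
\frac{\alpha}{2|x|}\le(1-\theta_0)K(p).
\end{equation}
\end{lemma}

\begin{proof}
For $0\le g\le1$ we have $\|\Sigma\|_{L^\infty}\le C\|g\|_{L^1}^{1/3}$, and
\[
\int f(|p|^2-\mu-\alpha M)\,dp\le C(T+|\mu|+\alpha M)^{3/2}\qquad(M\ge0).
\]
This gives the bound on $\Sigma$. The map $g\mapsto f(|p|^2-\alpha\Sigma-\mu)$ preserves order and radial monotonicity. By the same two estimates, its iterates starting from $0$ increase to a solution.

If $g\in H^j$, then $\nabla\Sigma\in H^j$, and the chain rule with the Gagliardo--Nirenberg inequality gives $g\in H^{j+1}$. Hence all derivatives of $\Sigma$ are bounded and $g$ is Schwartz. The claims on $\omega$ hold because $\Sigma$ is smooth, radial and nonincreasing.

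Since $K\ge\max(2T,|h|)$, we have $K\ge c\la p\ra^2$ with $c$ independent of $\alpha\le1$. Hardy's inequality then gives {\bf (S)} for small $\alpha$. For large $T$, use $K\ge T+\frac12|p|^2-C\sqrt T$. Finally, \eqref{Sform} is a convex combination of {\bf (S)} and the bound $K-\frac{\alpha}{2|x|}\ge\frac12K-C$.
\end{proof}

\begin{lemma}\label{lem-est}
For $r=2,3$, there hold
\begin{gather}
\|\rho_Q\|_{H^{r-3/2}}\lesssim\|Q\|_r,\qquad \|\phi\la p\ra^{-2}\|_0\lesssim\|\phi\|,\qquad D(\nu)\lesssim\|\nu\|_{L^{6/5}}^2,\label{est1}\\
\|X_A\|_0\le2\|\nabla_xA\|_0,\qquad \|X_AB\|_0\lesssim\|A\|_0\|\la p\ra B\|_\op,\qquad \partial_jX_A=X_{[\partial_j,A]}+X_A\partial_j,\label{est2}\\
|\la z,V_Qz'\ra|\lesssim\tn Q\Big(\|zz'\|_{L^{6/5}}+\Big\|\frac{z(x)z'(y)}{|x-y|}\Big\|_{L^2_{x,y}}\Big).\label{est3}
\end{gather}
\end{lemma}

\begin{proof}
The first two bounds in \eqref{est1} follow from \eqref{fibers} and the Cauchy--Schwarz inequality. The third is the Hardy--Littlewood--Sobolev inequality. In \eqref{est2}, apply Hardy's inequality to each column of $A$, and its dual form $\|\la p\ra^{-1}|x|^{-1}\|_\op\le2$ to each row. The identity in \eqref{est2} holds because $\partial_{x_j}+\partial_{y_j}$ commutes with $|x-y|^{-1}$. The bound \eqref{est3} follows from \eqref{est1} and Cauchy--Schwarz.
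\end{proof}

Let $\cW$ be the space of symmetric operators $W$ with domain $H^2$ and $\|W\|_\cW=\|W\la p\ra^{-2}\|_0<\infty$. It contains $\cH^0$ and the real potentials in $L^2$. For $W\in\cW$ and $R\in\cH^2$, the product $WR$ is of trace class. Set
\[
\chi(p,q)=-f^{[1]}(h(p),h(q)),\qquad\text{so that}\qquad 0<\chi(p,q)\le\frac{g(p)+g(q)}T .
\]
We write $\chi W$ for the operator with kernel $\chi(p,q)\widehat W(p,q)$, and $\chi_k(q)=\chi(q+k,q)$.

\begin{lemma}\label{lem-calc}
Let $F$ be one of the functions $f(e)$, $ef(e)$ and $K_T(e)-e$. For small $W\in\cW$, the operator $h+W$ is self-adjoint on $H^2$, and $W\mapsto F(h+W)-F(h)$ is a real-analytic map into $\cH^2$. In particular,
\[
\cR(W):=f(h+W)-\gamma\qquad\text{satisfies}\qquad\|\cR(W)\|_2\lesssim\|W\|_\cW,\quad\|\cR(W)+\chi W\|_2\lesssim\|W\|_\cW^2 .
\]
\end{lemma}

\begin{proof}
Let $M_0=|h(0)|+1$ and $\Omega=\{\zeta\in\mathbb C:\Re\zeta\ge-M_0,\ |\Im\zeta|\le T+(\Re\zeta)_+\}$. Each $F$ is holomorphic near $\Omega$ and decays exponentially in $\Omega$. On $\partial\Omega$ and on $(-\infty,-M_0]$, the operators $\la p\ra^2(\zeta-h)^{-1}$ are uniformly bounded. So for small $W$ we have $h+W>-M_0$, and
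\[
F(h+W)-F(h)=\sum_{j\ge1}\frac1{2\pi i}\oint_{\partial\Omega}F(\zeta)(\zeta-h)^{-1}\big(W(\zeta-h)^{-1}\big)^j\,d\zeta .
\]
After multiplication by $\la p\ra^2$ on the left, the $j$th term has Hilbert--Schmidt norm at most $C(C\|W\|_\cW)^j$. For $F=f$, the first term is $-\chi W$.
\end{proof}

\subsection{Relative entropy}

We begin with an inequality from \cite{HLS}.

\begin{lemma}\label{lem-Klein}
If $H$ is self-adjoint, $0\le\Gamma\le1$ and $R=\Gamma-f(H)\in\cH^0$, then
\begin{equation}\label{Klein}
T\cS(\Gamma|f(H))\ge\|K_T(H)^{1/2}R\|_0^2 .
\end{equation}
In addition,
\begin{equation}\label{chiK}
\chi(p,q)^{-1}=T\sigma(g(p),g(q))+T\sigma(g(q),g(p))\ge K(p)+K(q).
\end{equation}
\end{lemma}

\begin{proof}
The function $\sigma(\cdot,y)$ is convex because $S''$ is, and its derivative vanishes at $x=1-y$. Since $S'(f(e))=-e/T$, this gives $T\sigma(x,f(e))\ge T\sigma(1-f(e),f(e))=K_T(e)$. This proves \eqref{Klein}. For \eqref{chiK}, note also that $\sigma(x,y)+\sigma(y,x)=(S')^{[1]}(x,y)$.
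\end{proof}

In particular $\|Q\|_1^2\lesssim\cS(\gamma+Q|\gamma)$. Under {\bf (S)}, we may apply \eqref{Sform} to each column of the kernel of $R\in\cH^1$, with the singularity placed at $y$. This gives
\begin{equation}\label{coercive}
\|K^{1/2}R\|_0^2-\frac\alpha2\Ex(R)\gtrsim\|R\|_1^2,\qquad\text{and hence}\qquad\cF(Q)\gtrsim\tn Q^2
\end{equation}
for all $Q\in\cX^2$ with $0\le\gamma+Q\le1$.

For $\Phi\in C^2([0,1])$, let $\cS_\Phi$ be defined by \eqref{defs} and \eqref{defS} with $\Phi$ in place of $S$. We fix functions $S_n$ with $S_n''=\min(S'',n)$. Then $\cS_{S_n}\uparrow\cS$ by monotone convergence, and
\begin{equation}\label{Sn}
|(S_n'\circ f)^{[1]}|\le1/T,\qquad (S_n'\circ f)^{[1]}\to-1/T\quad\text{pointwise}.
\end{equation}

\begin{lemma}\label{lem-der}
Let $0\le\Gamma,\gamma_\tau\le1$, and assume that $\tau\mapsto\Gamma-\gamma_\tau$ is a $C^1$ path in $\cH^0$. Then, for $\Phi\in C^2([0,1])$,
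\[
\cS_\Phi(\Gamma|\gamma_1)-\cS_\Phi(\Gamma|\gamma_0)=-\int_0^1\big\la\Gamma-\gamma_\tau,\ (\Phi')^{[1]}(\sL_{\gamma_\tau},\sR_{\gamma_\tau})\dot\gamma_\tau\big\ra\,d\tau .
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $\Phi\in C^2$, so we may take $\Phi$ to be a polynomial. For matrices, the formula is obtained by differentiating $\tr(\Phi(\Gamma)-\Phi(\gamma_\tau)-\Phi'(\gamma_\tau)(\Gamma-\gamma_\tau))$. In general, both sides are built from traces of products that contain at least two of the Hilbert--Schmidt factors $\Gamma-\gamma_\tau$ and $\dot\gamma_\tau$. The formula therefore passes to the limit from compressions by finite rank projections.
\end{proof}

\begin{lemma}\label{lem-3pt}
Let $W\in\cW$ be small and $\gamma_W=f(h+W)$. Let $\Gamma=\gamma+Q$ with $Q\in\cH^2$ and $0\le\Gamma\le1$. Then $\cS(\gamma_W|\gamma)\lesssim\|W\|_\cW^2$, and
\begin{equation}\label{3pt}
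T\cS(\Gamma|\gamma)=T\cS(\gamma_W|\gamma)+T\cS(\Gamma|\gamma_W)-\tr W(\Gamma-\gamma_W).
\end{equation}
Consequently,
\begin{equation}\label{rhoL2}
\|\rho_Q\|\lesssim1+\cS(\Gamma|\gamma).
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem-der} with $\Phi=S_n$, $\gamma_\tau=f(H_\tau)$ and $H_\tau=h+\tau W$. Let $M_1=M_0+1$. The operators $A_\tau=W(H_\tau+M_1)^{-1}$ and $(\Gamma-\gamma_\tau)(H_\tau+M_1)$ are Hilbert--Schmidt, uniformly in $\tau$. By the contour formula, $\dot\gamma_\tau$ is obtained by applying the bounded function $f^{[1]}(e,e')(e'+M_1)$ of $(\sL_{H_\tau},\sR_{H_\tau})$ to $A_\tau$. The integrand in Lemma \ref{lem-der} is therefore
\[
\big\la(\Gamma-\gamma_\tau)(H_\tau+M_1),\ (S_n'\circ f)^{[1]}(\sL_{H_\tau},\sR_{H_\tau})A_\tau\big\ra .
\]
By \eqref{Sn} and dominated convergence,
\[
T\cS(\Gamma|\gamma_W)=T\cS(\Gamma|\gamma)+\int_0^1\tr W(\Gamma-\gamma_\tau)\,d\tau .
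\]
Taking $\Gamma=\gamma_W$ gives $T\cS(\gamma_W|\gamma)=-\int_0^1\tr W(\gamma_W-\gamma_\tau)\,d\tau\lesssim\|W\|^2_\cW$. Combining the two identities yields \eqref{3pt}.

Finally, \eqref{3pt} implies $\tr WQ\ge-C-T\cS(\Gamma|\gamma)$. We apply this to all real potentials $W$ in a small ball of $L^2$ and obtain \eqref{rhoL2}.
\end{proof}

\section{Linear analysis}

In this section we study the static response of the gas, with the exchange term included.

\subsection{Screening}

\begin{proposition}\label{prop-lin}
Assume {\bf (S)}. For every real $\nu\in L^2$ and every $Y_0\in\cH^0$, the system
\begin{equation}\label{linsys}
-\frac{\Delta\phi}{4\pi}-\rho_Q=\nu,\qquad Y-X_Q=Y_0,\qquad\text{where } Q=-\alpha\chi(\phi-Y),
\end{equation}
has a unique solution $(\phi,Y)\in H^2\times\cH^0$, and $\|\phi\|_{H^2}+\|Y\|_0\lesssim\|\nu\|+\|Y_0\|_0$.

There are functions $1\le\Theta_k(q)\le C$ and $0<M(k)\le C$, independent of the data, with the following property. If $\nu=\rho_A$ and $Y_0=X_A$, where $A$ is the sum of an element of $\cH^2$ and a real multiple of $P_u$ with $u\in H^1$, then
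\begin{equation}\label{screen}
\Big(\frac{|k|^2}{4\pi}+\alpha M(k)\Big)\widehat\phi(k)=c_0\int\Theta_k(q)A_k(q)\,dq .
\end{equation}
\end{proposition}

\begin{proof}
The operator $\sW$ commutes with translations in $q$. So \eqref{Sform} and \eqref{chiK} give
\[
\alpha\sW\le(1-\theta_0)\big(K(q)+K(q+k)\big)\le(1-\theta_0)\chi_k^{-1}.
\]
Hence $\sB_k=\alpha\chi_k^{1/2}\sW\chi_k^{1/2}$ satisfies $0\le\sB_k\le1-\theta_0$ on $L^2(dq)$. We define $\Theta_k$ and $M(k)$ by
\[
\chi_k^{1/2}\Theta_k=(1-\sB_k)^{-1}\chi_k^{1/2},\qquad M(k)=c_0^2\int\chi_k\Theta_k\,dq .
\]
Then $\Theta_k=1+\alpha\sW(\chi_k\Theta_k)$. Since $\sB_k$ has a positive kernel, the Neumann series shows that $\Theta_k\ge1$.

The functions $\chi_k$ are bounded in $L^1\cap L^\infty$, so $\chi_k\Theta_k$ is bounded in $L^1\cap L^2$. By the Hardy--Littlewood--Sobolev inequality, $\sW(\chi_k\Theta_k)$ is bounded in $L^6$. Thus $\chi_k\Theta_k$ is bounded in $L^1\cap L^6$, and $\Theta_k$ is bounded in $L^\infty$. All of this is uniform in $k$. Also $M(k)\ge c_0^2\int\chi_k\,dq\gtrsim1$ for $|k|\le1$.

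On each fiber, the last two equations in \eqref{linsys} are equivalent to $Y_k=\sW Q_k+Y_{0,k}$ and
\[
Q_k=\alpha\chi_k^{1/2}(1-\sB_k)^{-1}\chi_k^{1/2}\big(Y_{0,k}-c_0\widehat\phi(k)\big).
\]
Integrating in $q$, we find that the first equation is equivalent to
\[
\Big(\frac{|k|^2}{4\pi}+\alpha M(k)\Big)\widehat\phi(k)=\widehat\nu(k)+\alpha c_0\int\chi_k\Theta_kY_{0,k}\,dq .
\]
The factor on the left is comparable to $\la k\ra^2$. This determines $\phi\in H^2$, and then $Q$ and $Y$. The bound on $Y$ follows from Hardy's inequality, since $\chi_k^{1/2}\lesssim\la q\ra^{-1}$. By uniqueness, $\phi$ is real and $Y$ is self-adjoint. To obtain \eqref{screen}, insert $Y_{0,k}=\sW A_k$ and use the symmetry of $\sW$ and the equation for $\Theta_k$.
\end{proof}

\subsection{Overhauser instability}

The Hessian of $\cF$ at $0$ is $\mathfrak q(Q)=\la Q,\chi^{-1}Q\ra+\alpha\cB(Q)=\int\mathfrak q_k(Q_k)\,dk$, where
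\[
\mathfrak q_k(F)=\int\frac{|F|^2}{\chi_k}\,dq-\alpha\la F,\sW F\ra+\frac{4\pi\alpha c_0^2}{|k|^2}\Big|\int F\,dq\Big|^2 .
\]

\begin{proposition}\label{prop-Ov}
Let $\alpha,\mu>0$. There is $T_0>0$ such that, for $T<T_0$ and every equilibrium satisfying {\bf (H)}, some self-adjoint $Q_*$ with $\widehat{Q_*}\in C_c^\infty(\RR^6)$ satisfies $\mathfrak q(Q_*)<0$.
\end{proposition}

\begin{proof}
It suffices to show that any sequence of equilibria $g_n$ with $T_n\to0$ has a subsequence along which the conclusion holds. By Lemma \ref{lem-eq}, the $g_n$ are bounded in $L^1\cap L^\infty$. So the $\Sigma_n$ are uniformly bounded and have the common modulus of continuity $Ct\log(1/t)$, for $t\le1/2$. Along a subsequence, $h_n\to h_\infty$ locally uniformly. The limit is radial and strictly increasing, and $h_\infty(0)\le-\mu<0$. It therefore vanishes on a single sphere $|p|=k_F>0$.

Let $k=2k_Fe_1$ and write $q=-k_Fe_1+\xi$. For small $\delta>0$, set $L=\log(1/\delta)$ and
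\[
\Omega_\delta=\{\delta\le\xi_1\le\delta^{3/4},\ |\xi_\perp|^2\le k_F\delta\},\qquad F=\xi_1^{-1}\mathbf 1_{\Omega_\delta}.
\]
On $\Omega_\delta$ we have $|q|<k_F<|q+k|$, and both points lie within $C\xi_1$ of the sphere. Hence, uniformly on $\Omega_\delta$ as $n\to\infty$,
\[
\chi_k(q)^{-1}\to h_\infty(q+k)-h_\infty(q)\le C\xi_1L .
\]
In the limit, the first term of $\mathfrak q_k(F)$ is at most $C\delta L^2$, and the third is at most $C\delta^2L^2$.

For $|\xi_1-\xi_1'|\le\delta^{3/4}$, the integral of $|\xi-\xi'|^{-2}$ over $|\xi_\perp|^2,|\xi_\perp'|^2\le k_F\delta$ is at least $c\,\delta L$. It follows that $\la F,\sW F\ra\ge c\,\delta L^3$. We fix $\delta$ small. Then $\mathfrak q_k(F)<0$ for all large $n$.

For each such $n$, we may replace $F$ by a function in $C_c^\infty$, and then $\mathfrak q_{k'}(F)<0$ for $k'$ near $k$. Let $A$ have the fibers $a(k')F$, where $a\ne0$ is smooth and supported near $k$. The fibers of $A^*$ are supported near $-k$. Therefore $Q_*=A+A^*$ satisfies $\mathfrak q(Q_*)=2\mathfrak q(A)<0$.
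\end{proof}

\section{Nonlinear analysis}

\subsection{Conserved quantities}

The following proposition is proved in the appendix.

\begin{proposition}\label{prop-Cauchy}
Assume {\bf (H)}. For every $Q_0\in\cA$, equation \eqref{eqQ} has a unique solution $Q\in C(\RR;\cX^3)$. It remains in $\cA$, the operator $\gamma+Q(t)$ is unitarily equivalent to $\gamma+Q_0$, and $\cF(Q(t))=\cF(Q_0)$. Moreover,
\begin{equation}\label{apriori}
\cS(\gamma+Q(t)|\gamma)+\tn{Q(t)}^2\lesssim|\cF(Q_0)|+\|Q(t)\|_0^2 .
\end{equation}
\end{proposition}

For $b>0$, $u\in H^1$, and $Q'\in\cX^2$ with $0\le\gamma+Q'\le1$, we introduce the energy of a particle coupled to the gas:
\begin{equation}\label{defG}
\begin{aligned}
\cG_b(u,Q')&=b\la u,\omega u\ra+T\cS(\gamma+Q'|\gamma)+\frac\alpha2\cB(Q'+bP_u)\\
&=\cF(Q')+b\la u,(\omega+V_{Q'})u\ra .
\end{aligned}
\end{equation}
The two expressions agree by \eqref{self}. Let $\cK$ be the set of such pairs with $\|u\|=1$, and let $I_b=\inf_\cK\cG_b$.

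The essential spectrum of $\gamma+Q$ is $[0,\lambda_0]$. So $\|\gamma+Q\|_\op\ge\lambda_0$, and this norm is an eigenvalue whenever it exceeds $\lambda_0$.

\begin{lemma}\label{lem-split}
Let $Q\in\cX^3$ with $0\le\gamma+Q\le1$. Suppose that $(\gamma+Q)u=\lambda u$ with $\|u\|=1$ and $\lambda>\lambda_0$. For $0<b\le\lambda$, we have $(u,Q-bP_u)\in\cK$ and
\begin{equation}\label{split}
\cF(Q)=\cG_b(u,Q-bP_u)+\Lambda_b(\lambda),\qquad \Lambda_b(\lambda)=T\big(S(\lambda)-S(\lambda-b)\big)+bh(0).
\end{equation}
In particular, if $\lambda=\|\gamma+Q\|_\op$ and $b=\lambda-\lambda_0$, then $\cE(Q)=\cG_b(u,Q-bP_u)$.
\end{lemma}

\begin{proof}
We have $u=(\lambda-\gamma)^{-1}Qu\in H^3$, so the pair belongs to $\cK$. Let $\Gamma=\gamma+Q$ and $\Gamma'=\Gamma-bP_u$. We split the Hilbert--Schmidt class into the ranges of $\sL_{P_u}$ and $\sL_{1-P_u}$. Both are invariant under $\sL_\Gamma$, $\sL_{\Gamma'}$ and $\sR_\gamma$.

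On the second range, the contributions to $\cS(\Gamma|\gamma)$ and $\cS(\Gamma'|\gamma)$ coincide. On the first, $P_uQ=|u\ra\la(\lambda-\gamma)u|$ contributes $\int s(\lambda,g)|\widehat u|^2dp$ to $\cS(\Gamma|\gamma)$. Likewise, the contribution to $\cS(\Gamma'|\gamma)$ is $\int s(\lambda-b,g)|\widehat u|^2dp$. Since $S'(g)=-h/T$,
\begin{equation}\label{splitS}
T\cS(\Gamma|\gamma)=T\cS(\Gamma'|\gamma)+b\la u,\omega u\ra+\Lambda_b(\lambda).
\end{equation}
This is \eqref{split}. For $b=\lambda-\lambda_0$ we have $\Lambda_b(\lambda)=Ts(\lambda,\lambda_0)$.
\end{proof}

\subsection{Trapped data}

\begin{lemma}\label{lem-trial}
Let $\|v\|=1$ and $\widehat v\in C_c^\infty$, and set $u=b^{3/2}v(b\,\cdot)$. For small $b$ there is $Q^b\in\cA$ with the properties listed in Theorem \ref{thm-1}(i), apart from membership in $\cO$, such that $(u,Q^b-bP_u)\in\cK$ and
\[
\cE(Q^b)=\cG_b(u,Q^b-bP_u)\le b^3\cP(v)+C_vb^4 .
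\]
\end{lemma}

\begin{proof}
Constants in this proof depend on $v$. Let $z=(\lambda_0-\gamma)u$ and
\[
Q^\flat=|u\ra\la z|+|z\ra\la u|-\la u,z\ra P_u,\qquad\text{so that}\qquad\gamma+Q^\flat=(1-P_u)\gamma(1-P_u)+\lambda_0P_u .
\]
Since $\lambda_0-g(p)=O(|p|^2)$, we have $z=b^{7/2}z_b(b\,\cdot)$, and the density $\nu$ of $bP_u+Q^\flat$ has the form $\nu=b^4\nu_b(b\,\cdot)$. The functions $z_b$ and $\nu_b$ are bounded in the Schwartz class, and their Fourier transforms are supported in a fixed ball.

We cancel this density with electrons of momentum of order one. Fix a real $\vartheta\in C_c^\infty(\{1<|q|<2\})$ with $\int\vartheta=1$, and set
\[
Q^\sharp(x,y)=-\nu\Big(\frac{x+y}2\Big)\int e^{iq\cdot(x-y)}\vartheta(q)\,dq,\qquad Q^b=bP_u+Q^\flat+Q^\sharp .
\]
Then $\rho_{Q^b}=0$, $\|Q^\flat\|_0\lesssim b^2$ and $\|Q^\sharp\|_0\lesssim b^{5/2}$. The weighted bounds follow from the scaling of the three kernels. To estimate the trace norm of $Q^\sharp$, decompose $\nu$ with a smooth partition of unity centered at the points $j\in\mathbb Z^3$. The $j$th piece is a translate of an operator whose kernel is $O(b^4\la bj\ra^{-4})$ in the Schwartz class. Summing over $j$ gives $\tr|Q^\sharp|\lesssim b$.

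For small $b$, the operator $bP_u+Q^\flat$ acts in the momentum region $|p|<1/2$, and $Q^\sharp$ acts in the region $1/2\le|p|\le3$. On the latter, $0<g(3)\le g\le g(1/2)<\lambda_0$, where we regard $g$ as a function of $|p|$. Hence $0\le\gamma+Q^b\le\lambda_0+b<1$, and $u$ is an eigenvector with eigenvalue $\lambda_0+b$.

The function $\sigma(x,y)$ is bounded for $x\in[0,1]$ and $y\in[g(3),\lambda_0]$. Therefore $\cS(\gamma+Q^b|\gamma)\lesssim b^2$, and $Q'=Q^\flat+Q^\sharp$ satisfies $\cS(\gamma+Q'|\gamma)\lesssim\|Q'\|_0^2\lesssim b^4$. Finally,
\[
b\la u,\omega u\ra=b^3c_*\|\nabla v\|^2+O(b^5),
\]
and, by \eqref{est2},
\[
\Ex(Q^b)\ge b^2D(|u|^2)-2b\|X_{P_u}\|_0\|Q'\|_0\ge b^3D(|v|^2)-Cb^4 .
\]
The lemma follows from \eqref{defG} and Lemma \ref{lem-split}.
\end{proof}

\subsection{The Choquard--Pekar limit}

For the rest of this section we assume {\bf (S)}. We use two classical facts about \eqref{Pekar}. Its minimizer is unique up to translations and phases \cite{Lieb}. Every minimizing sequence is relatively compact in $H^1$ up to translations \cite{CL,Lions}.

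\begin{lemma}\label{lem-Pekar}
We have $b^{-3}I_b\to e_P$ as $b\to0$. There is $C_0$ such that, for small $b$, every $(u,Q')\in\cK$ with $\cG_b(u,Q')\le0$ satisfies
\[
\|\nabla u\|\le C_0b,\qquad\tn{Q'}\le C_0b^{3/2}.
\]
Given $\eta>0$, if $b$ is small enough and $\cG_b(u,Q')\le I_b+b^4$, then $v=b^{-3/2}u(\cdot/b)$ satisfies $\|v-\psi\|_{H^1}\le\eta$ after a translation and a change of phase.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-trial} and density, $\limsup_{b\to0}b^{-3}I_b\le e_P$. For the lower bound, \eqref{est2} gives
\[
\Ex(Q'+bP_u)\le\Ex(Q')+b^2D(|u|^2)+4b\|\nabla u\|\|Q'\|_0 .
\]
Using \eqref{Klein}, \eqref{coercive} and $\omega\ge|p|^2$, we obtain
\[
\cG_b(u,Q')\ge b(1-Cb)\la u,\omega u\ra-\frac\alpha2b^2D(|u|^2)+c\|Q'\|_1^2+\frac\alpha2D(\rho_{Q'}+b|u|^2).
\]
Since $D(|u|^2)\le2\|\nabla u\|$, the bounds on $\nabla u$ and $Q'$ follow when $\cG_b\le0$.

In that case $v$ is bounded in $H^1$. We split $v=v^{\rm lo}+v^{\rm hi}$ at the frequency $|p|=b^{-1/2}$. Then $\|v^{\rm hi}\|^2\lesssim b$, so $D(|v|^2)=D(|v^{\rm lo}|^2)+o(1)$ as $b\to0$. For $|p|\le b^{-1/2}$ we have $b^{-2}\omega(bp)\ge(c_*-Cb)|p|^2$. Hence
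\[
b^{-3}\cG_b(u,Q')\ge\cP(v^{\rm lo})+\|\nabla v^{\rm hi}\|^2-o(1)\ge e_P-o(1),
\]
uniformly in the pair. This proves $b^{-3}I_b\to e_P$.

If $b_n\to0$ and $\cG_{b_n}(u_n,Q_n')\le I_{b_n}+b_n^4$, the same inequality shows that $v_n^{\rm hi}\to0$ in $H^1$ and that $v_n^{\rm lo}/\|v_n^{\rm lo}\|$ is a minimizing sequence for \eqref{Pekar}. The last claim follows from the two facts recalled above.
\end{proof}

\subsection{The screening cloud}

\begin{proposition}\label{prop-cloud}
Let $b$ be small, and let $u\in H^1$ satisfy $\|u\|\le1$ and $\|\nabla u\|\le C_0b$. There is $Q[u]\in\cX^2$ such that
\[
\gamma+Q[u]=f(h+W),\qquad W=V_{Q[u]+bP_u}.
\]
With $\phi=\phi_{Q[u]+bP_u}$, there hold
\begin{gather}
\|\phi\|_{H^2}+\|W\|_\op+\|W\|_\cW+\|Q[u]\|_2\lesssim b^2,\qquad\cS(\gamma+Q[u]|\gamma)\lesssim b^4,\label{cloud1}\\
\Big\|\Big(\frac{|k|^2}{4\pi}+\alpha M(k)\Big)\widehat\phi(k)-c_0b\int\Theta_k(q)\widehat u(q+k)\overline{\widehat u(q)}\,dq\Big\|_{L^2_k}\lesssim b^4 .\label{cloud2}
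\end{gather}
Moreover, there is $\kappa>0$, independent of $b$ and $u$, such that
\begin{equation}\label{cloud3}
\cG_b(u,Q')\ge\cG_b(u,Q[u])+\kappa\tn{Q'-Q[u]}^2
\end{equation}
for all $Q'\in\cX^2$ with $0\le\gamma+Q'\le1$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem-est} and \ref{lem-calc}, the map
\[
(\phi,Y)\longmapsto\Big(-\frac{\Delta\phi}{4\pi}-\rho_{\cR(W)},\ Y-X_{\cR(W)}\Big),\qquad W=\alpha(\phi-Y),
\]
is analytic from a neighborhood of $0$ in $H^2\times\cH^0$ into $L^2\times\cH^0$. Its derivative at $0$ is an isomorphism by Proposition \ref{prop-lin}. We have
\[
\|b|u|^2\|\lesssim b^{5/2},\qquad\|bX_{P_u}\|_0\lesssim b^2 .
\]
So the inverse function theorem gives a preimage $(\phi,Y)$ of $(b|u|^2,bX_{P_u})$, with $\|\phi\|_{H^2}+\|Y\|_0\lesssim b^2$.

We set $Q[u]=\cR(W)$. Its density $-\Delta\phi/4\pi-b|u|^2$ has finite Coulomb energy, and $W=V_{Q[u]+bP_u}$. The bounds \eqref{cloud1} follow from Lemmas \ref{lem-calc} and \ref{lem-3pt}.

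Let $N=\cR(W)+\chi W$, so that $\|N\|_2\lesssim b^4$. The pair $(\phi,Y)$ solves \eqref{linsys} with $\nu=\rho_A$, $Y_0=X_A$ and $A=bP_u+N$. Thus \eqref{cloud2} follows from \eqref{screen} and the boundedness of $\Theta_k$.

For \eqref{cloud3}, let $R=Q'-Q[u]$. We expand the first line of \eqref{defG} using \eqref{3pt}. The terms linear in $R$ cancel, because $\tr WR=\alpha\cB(Q[u]+bP_u,R)$. This leaves the identity
\[
\cG_b(u,Q')=\cG_b(u,Q[u])+T\cS\big(\gamma+Q'\,|\,f(h+W)\big)+\frac\alpha2D(\rho_R)-\frac\alpha2\Ex(R).
\]
By \eqref{cloud1} and Lemma \ref{lem-calc} with $F(e)=K_T(e)-e$, we have $K_T(h+W)\ge K-Cb^2$. Now \eqref{Klein} and \eqref{coercive} give \eqref{cloud3} for small $b$.
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{prop-compact}
Fix a small $b>0$. Let $(u_n,Q_n)\in\cK$ satisfy $\cG_b(u_n,Q_n)\to I_b$. After translations, changes of phase and passage to a subsequence,
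\[
\|u_n-u\|_{H^1}+\tn{Q_n-Q[u]}\to0,
\]
where $(u,Q[u])\in\cK$ is a minimizer of $\cG_b$.
\end{proposition}

\begin{proof}
Let $\eta>0$ be a small constant, independent of $b$, to be fixed below. The functional $\cG_b$ is invariant under translations. By Lemma \ref{lem-Pekar}, we may assume that $\|u_n-b^{3/2}\psi(b\,\cdot)\|\le\eta$, that $\tn{Q_n}$ is bounded, and that $u_n\rightharpoonup u$ in $H^1$, with $\|\nabla u\|\le C_0b$. Set
\[
z_n=u_n-u,\qquad R_n=Q_n-Q[u],\qquad m=1-\|u\|^2=\lim\|z_n\|^2\le4\eta^2 .
\]
The second line of \eqref{defG} gives
\begin{equation}\label{expand}
\cG_b(u_n,Q_n)=\cG_b(u,Q_n)+2b\Re\la z_n,(\omega+V_{Q_n})u\ra+b\la z_n,(\omega+V_{Q[u]}+V_{R_n})z_n\ra .
\end{equation}

We first show that the cross term tends to zero. Clearly $\la z_n,\omega u\ra\to0$. By Rellich's theorem, $z_n\to0$ in $L^2_{\rm loc}$. Hence $\|z_nu\|_{L^{6/5}}\to0$, since $u\in L^3$. Also $\int|z_n|^2(|\cdot|^{-2}*|u|^2)\to0$, since the convolution is bounded and vanishes at infinity. So \eqref{est3} gives $\la z_n,V_{Q_n}u\ra\to0$.

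Next, $\la z_n,V_{Q[u]}z_n\ra\to0$, because $\phi_{Q[u]}\in L^6$ and $X_{Q[u]}$ is compact. For the remaining term we use \eqref{est3} with the Gagliardo--Nirenberg and Hardy inequalities. For small $b$,
\[
\begin{aligned}
b|\la z_n,V_{R_n}z_n\ra|&\le Cb\tn{R_n}\big(\|z_n\|^{3/2}\|\nabla z_n\|^{1/2}+\|z_n\|\|\nabla z_n\|\big)\\
&\le\frac\kappa2\tn{R_n}^2+\frac b2\|\nabla z_n\|^2+Cb^3\|z_n\|^6 .
\end{aligned}
\]
Inserting these bounds and \eqref{cloud3} into \eqref{expand}, we obtain
\[
I_b\ge\cG_b(u,Q[u])+\limsup_{n\to\infty}\Big(\frac\kappa2\tn{R_n}^2+\frac b2\|\nabla z_n\|^2\Big)-Cb^3m^3 .
\]

On the other hand, $\cF\ge0$ by \eqref{coercive}, and so
\[
\cG_b(u,Q[u])=(1-m)\,\cG_b\big(u/\|u\|,Q[u]\big)+m\cF(Q[u])\ge(1-m)I_b .
\]
Since $I_b\le-\frac12|e_P|b^3$ for small $b$, we arrive at
\[
\frac12|e_P|b^3m+\limsup_{n\to\infty}\Big(\frac\kappa2\tn{R_n}^2+\frac b2\|\nabla z_n\|^2\Big)\le Cb^3m^3 .
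\]
We fix $\eta$ so that $C(4\eta^2)^2<\frac12|e_P|$. Then $m=0$, the convergence is strong, and $\cG_b(u,Q[u])=I_b$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm-1}}

The functional $\cE$ is continuous on $\cA$, and it is conserved by Proposition \ref{prop-Cauchy}. So $\cO$ is open and invariant. For every $Q\in\cA$ we have
\[
\cE(Q)\ge-\frac\alpha2\Ex(Q).
\]
If $\|\gamma+Q\|_\op=\lambda_0$, this is immediate from \eqref{defF}. Otherwise it follows from Lemma \ref{lem-split}, since all other terms in the first line of \eqref{defG} are nonnegative. This proves \eqref{trap}.

Suppose now that $\|Q(t)-e^{-ith}Q_\infty e^{ith}\|_0\to0$. Then $\|Q(t)\|_0$ is bounded for $t\ge0$, and by \eqref{apriori} so is $\|Q(t)\|_1$. For every $\ell>0$,
\[
\Ex(Q(t))\lesssim\|\mathbf 1_{|x-y|\le\ell}\,Q(t)\|_0\|Q(t)\|_1+\ell^{-1}\|Q(t)\|_0^2 .
\]
We claim that $\|\mathbf 1_{|x-y|\le\ell}\,e^{-ith}Q_\infty e^{ith}\|_0\to0$. By density and linearity, it suffices to consider $Q_\infty=|u_1\ra\la u_2|$ with $\widehat{u_1}\in C_c^\infty(\RR^3\setminus\{0\})$. The norm is then at most $C\ell^{3/2}\|e^{-ith}u_1\|_{L^\infty}\|u_2\|$. This tends to zero. For $|x|\le ct$ the phase is nonstationary, by Lemma \ref{lem-eq}. For $|x|\ge ct$ the integrals over the spheres $|p|=\text{const}$ are $O(|x|^{-1})$. It follows that $\Ex(Q(t))\to0$, which contradicts \eqref{trap}.

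Part (i) follows from Lemma \ref{lem-trial}, with any $v$ such that $\cP(v)<0$.

For part (ii), take $Q_*$ from Proposition \ref{prop-Ov}. It acts in a bounded momentum region. There, for small $\epsilon$, the spectrum of $\gamma+\epsilon Q_*$ stays in a compact subset of $(0,1)$, on which $\sigma$ is continuous. So $\epsilon Q_*\in\cA$, and by \eqref{chiK},
\[
\epsilon^{-2}\cF(\epsilon Q_*)=T\la Q_*,\sigma(\sL_{\gamma+\epsilon Q_*},\sR_\gamma)Q_*\ra+\frac\alpha2\cB(Q_*)\longrightarrow\frac12\mathfrak q(Q_*)<0
\]
as $\epsilon\to0$. Since $\cE\le\cF$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm-2}}

By Proposition \ref{prop-compact}, $\cG_b$ has minimizers in $\cK$. By Lemma \ref{lem-Pekar} and \eqref{cloud3}, each of them has the form $(u,Q[u])$. We define
\[
\cM_b=\{Q[u]+bP_u:\ (u,Q[u])\in\cK\text{ minimizes }\cG_b\}.
\]
This set is translation-invariant. By Proposition \ref{prop-compact}, it is compact in the norm $\tn\cdot$ up to translations.

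\subsubsection*{Steady states.}

Let $Q_b=Q[u]+bP_u\in\cM_b$, and let $W=V_{Q_b}$ and $\phi=\phi_{Q_b}$. The function $u$ minimizes the quadratic form of $\omega+V_{Q[u]}$ on the unit sphere. So it is an eigenfunction, and its eigenvalue $E$ satisfies $bE=I_b-\cF(Q[u])<0$. By \eqref{self} and \eqref{cloud1},
\[
(\omega+W)u=Eu,\qquad -Cb^2\le E<0 .
\]
Hence $\gamma+Q_b=f(h+W)+bP_u$ commutes with $h+W$, and $Q_b$ is a steady solution.

Since $0\le f(h+W)\le\lambda_0+Cb^2$, the operator $\gamma+Q_b$ lies between $0$ and $1$. Its norm is the eigenvalue of $u$, namely
\begin{equation}\label{lambdab}
\lambda_b=f(h(0)+E)+b\in[\lambda_0+b,\ \lambda_0+b+Cb^2].
\end{equation}

\subsubsection*{Regularity and size.}

We know that $\|Q_b\|_1\lesssim b$. By \eqref{est1}, \eqref{est2} and Leibniz's rule,
\[
\|\la p\ra W\la p\ra^{-2}\|_\op+\|\la p\ra W\gamma\|_0\lesssim\|\phi\|_{H^2}+\|Q_b\|_1\lesssim b .
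\]
The eigenvalue equation then gives $\|u\|_{H^2}\lesssim1$, and in turn $\|u\|_{H^3}\lesssim1$. With $F(e)=ef(e)$, we have
\[
h\,Q[u]=F(h+W)-F(h)-W\gamma-WQ[u].
\]
Multiplying by $\la p\ra$ and using Lemma \ref{lem-calc}, we obtain $\|Q[u]\|_3\lesssim b$. Thus $\|Q_b\|_3\lesssim b$.

By \eqref{lambdab}, $\Lambda_b(\lambda_b)=T\int_{\lambda_b-b}^{\lambda_b}(S'(x)-S'(\lambda_0))\,dx=O(b^2)$. So \eqref{splitS} and \eqref{cloud1} give $\cS(\gamma+Q_b|\gamma)\lesssim b^2$. Hence $Q_b\in\cA$ and $d(Q_b,0)\lesssim b$. The bound on $Q_b-bP_u$ is \eqref{cloud1}, and the convergence to $\psi$ is Lemma \ref{lem-Pekar}.

\subsubsection*{The electric field.}

Let $C_1$ be an upper bound for the functions $\Theta_k$. After a translation, $b^{-3/2}u(\cdot/b)$ is close to $\psi$ in $L^2$, up to a phase. So there is $c>0$ such that, for small $b$ and $|k|\le cb$, we have $\|\widehat u(\cdot+k)-\widehat u\|\le1/(2C_1)$. Since $\Theta_k\ge1$,
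\[
\Big|\int\Theta_k(q)\widehat u(q+k)\overline{\widehat u(q)}\,dq\Big|\ge\frac12\qquad\text{for }|k|\le cb .
\]
We use \eqref{cloud2} on the annulus $cb/2\le|k|\le cb$. There, the $L^2$ norm of $\widehat\phi$ is at least $c'b^{5/2}-Cb^4$. Therefore $\|\nabla\phi\|\gtrsim b^{7/2}$. This completes the proof of (a).

\subsubsection*{Stability.}

Suppose that (b) fails. Then there are $\epsilon>0$, data $Q_0^n\in\cA$, states $Q_b^n\in\cM_b$ and times $t_n$ such that $d(Q_0^n,Q_b^n)\to0$, while the solutions satisfy
\[
\inf_{Q_b\in\cM_b}\tn{Q^n(t_n)-Q_b}>\epsilon .
\]
Let $\lambda^n=\|\gamma+Q^n_0\|_\op$ and $\lambda_b^n=\|\gamma+Q_b^n\|_\op$. Then $\lambda^n-\lambda_b^n\to0$ and $\cF(Q_0^n)-\cF(Q_b^n)\to0$. By Lemma \ref{lem-split}, $\cF(Q_b^n)=I_b+\Lambda_b(\lambda^n_b)$.

For large $n$, \eqref{lambdab} and Proposition \ref{prop-Cauchy} show that $\lambda^n>\max(\lambda_0,b)$ is an eigenvalue of $\gamma+Q^n(t_n)$. Let $u_n$ be a normalized eigenvector. By Lemma \ref{lem-split} and the conservation of $\cF$,
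\[
\cG_b\big(u_n,Q^n(t_n)-bP_{u_n}\big)=\cF(Q_0^n)-\Lambda_b(\lambda^n)\longrightarrow I_b .
\]
By Proposition \ref{prop-compact}, a subsequence of translates of $Q^n(t_n)$ converges in $\tn\cdot$ to an element of $\cM_b$. This contradiction proves (b).

\subsubsection*{Absence of damping.}

By (a), $\epsilon_*=\inf_{\cM_b}D(\rho_{Q_b})^{1/2}$ is positive. We apply (b) with $\epsilon=\epsilon_*/3$, and take $Q_0$ with $d(Q_0,\cM_b)<\delta$. Suppose that $\rho_{Q(t_n)}$ or $\nabla\phi_{Q(t_n)}$ tends to zero in $L^q$ along some sequence of times. Then any translates of $\rho_{Q(t_n)}$ tend to zero in the sense of distributions.

By (b) and the compactness of $\cM_b$ up to translations, we can choose these translates and a subsequence so that $D(\rho_{Q(t_n)}-\rho_{Q_b})^{1/2}\le\epsilon_*/2$ for a fixed $Q_b\in\cM_b$. Weak lower semicontinuity gives $D(\rho_{Q_b})^{1/2}\le\epsilon_*/2$, which is impossible. This proves (c). \qed

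\appendix

\section{The Cauchy problem}

In this appendix we prove Proposition \ref{prop-Cauchy}. The space $\cX^3$ carries the norm $\|Q\|_{\cX^3}=\|Q\|_3+D(\rho_Q)^{1/2}$. By \eqref{est1}, this norm controls $\|\nabla\phi_Q\|_{H^2}$ and hence $\|\phi_Q\|_{L^\infty}$. We write $\Gamma=\gamma+Q$, $\phi=\phi_Q$ and $V=V_Q$.

\subsubsection*{Local existence.}

Since $|h(p)-h(q)|\lesssim|p-q|(\la p\ra+\la q\ra)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{current}
\int|h(q+k)-h(q)||Q_k(q)|\,dq\lesssim|k|\,\big\|(\la q\ra+\la q+k\ra)^3Q_k\big\|_{L^2_q}.
\end{equation}
Hence $D(\rho_{[h,Q]})\lesssim\|Q\|_3^2$, and $Q\mapsto e^{-ith}Qe^{ith}$ is a strongly continuous group on $\cX^3$.

Next, $|g(p)-g(q)|\lesssim\min(1,|p-q|)\min(\la p\ra,\la q\ra)^{-5}$. This gives
\[
\|[\phi,\gamma]\|_0\lesssim\|\nabla\phi\|,\qquad\|[\phi,\gamma]\|_3\lesssim\|\nabla\phi\|_{H^2}.
\]
By Leibniz's rule and the Sobolev inequalities for $L^2_y$-valued functions of $x$,
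\[
\|[\phi,Q]\|_3\lesssim\|\nabla\phi\|_{H^1}\|Q\|_3+\|\nabla\rho_Q\|\,\|Q\|_{5/3}.
\]
By interpolation and \eqref{est1}, the last product is at most $C\|\rho_Q\|^{1/3}\|Q\|_1^{2/3}\|Q\|_3$. Using the three statements in \eqref{est2}, we also find
\[
\|[X_Q,\Gamma]\|_3\lesssim\sum_{j=1}^3\|Q\|_j\big(1+\|Q\|_{4-j}\big)\lesssim(1+\|Q\|_1)\|Q\|_3 .
\]

The commutators $[\phi,\Gamma]$ and $[X_Q,Q]$ have zero density. By \eqref{fibers}, $D(\rho_{[X_Q,\gamma]})\lesssim\|X_Q\|_0^2$. Altogether,
\begin{equation}\label{tame}
\|i[V,\Gamma]\|_{\cX^3}\lesssim\big(1+\tn Q+\|\rho_Q\|\big)\|Q\|_{\cX^3}.
\end{equation}
The bilinear versions of these estimates show that $Q\mapsto i[V_Q,\gamma+Q]$ is Lipschitz on bounded subsets of $\cX^3$. So there is a unique maximal solution of the Duhamel equation, and it continues as long as its $\cX^3$ norm stays bounded.

The operator $V(t)$ is bounded and norm continuous in $t$. Let $U(t)$ be the unitary propagator of $h+V(t)$. Uniqueness for the linear equation gives $\Gamma(t)=U(t)\Gamma_0U(t)^*$.

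\subsubsection*{Conservation of the free energy.}

Let $\gamma_t=U(t)^*\gamma U(t)$. Then $\dot\gamma_t=iU^*[V,\gamma]U$ is continuous with values in $\cH^0$, and $\cS_{S_n}(\Gamma(t)|\gamma)=\cS_{S_n}(\Gamma_0|\gamma_t)$. By Lemma \ref{lem-der}, the derivative of this quantity is
\[
i\iint\overline{\widehat Q(p,q)}\,\widehat V(p,q)\,\big(S_n'(g(p))-S_n'(g(q))\big)\,dp\,dq .
\]
By \eqref{Sn}, the integrand is dominated by $T^{-1}|\widehat Q||\widehat V||h(p)-h(q)|$. This function is integrable, locally uniformly in $t$, by \eqref{current} and \eqref{est2}. Letting $n\to\infty$, we find that $\cS(\Gamma(t)|\gamma)$ is finite, and that
\[
T\frac d{dt}\cS(\Gamma|\gamma)=-\alpha\cB\big(Q,-i[h,Q]\big).
\]

Both $t\mapsto Q\in\cH^1$ and $t\mapsto\rho_Q\in\dot H^{-1}$ are of class $C^1$. Therefore
\[
\frac d{dt}\frac\alpha2\cB(Q)=\alpha\cB\big(Q,-i[h,Q]\big)+\alpha\cB\big(Q,-i[V,\Gamma]\big).
\]
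The last term vanishes. Indeed, $\tr X_Q[X_Q,\Gamma]=0$ and $\tr X_Q[\phi,Q]=\tr\phi[Q,X_Q]=0$. The two remaining contributions cancel, since $\tr X_Q[\phi,\gamma]=-D(\rho_Q,\rho_{[X_Q,\gamma]})$ by \eqref{fibers}. Thus $\cF$ is conserved.

\subsubsection*{Global existence.}

We have $\|Q\|_1^2\lesssim\cS(\Gamma|\gamma)$ and $\Ex(Q)\lesssim\|Q\|_0\|Q\|_1$. So the conservation of $\cF$ gives \eqref{apriori}. Since $Q=UQ_0U^*+U(\gamma-\gamma_t)U^*$, we have for $t\ge0$
\[
\|Q(t)\|_0\le\|Q_0\|_0+\int_0^t\|[V,\gamma]\|_0\,ds\le\|Q_0\|_0+C\int_0^t\tn{Q(s)}\,ds .
\]
By \eqref{apriori} and Gronwall's lemma, $\cS(\Gamma|\gamma)$ and $\tn Q$ are bounded on bounded time intervals. By \eqref{rhoL2}, so is $\|\rho_Q\|$. Then \eqref{tame} and Gronwall's lemma bound $\|Q\|_{\cX^3}$ on such intervals. Negative times are treated in the same way, and the solution is global. \qed

\end{document}
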